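# Deciding Hamiltonicity in expected time O(n/p): a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastos proved that a deterministic algorithm solves the Hamilton cycle problem on $G(n,p)$ in expected time $O(n/p)$ whenever $p\ge 5000/n$. We give a short, self-contained proof. One rotation algorithm, whose pivots lie in a fixed set of order $\sqrt{n/p}$ vertices, handles the whole range.

## 1. Introduction

The input is the adjacency matrix of a graph, and reading an entry takes unit time. Bollobás, Fenner and Frieze [5] solved the Hamilton cycle problem in expected polynomial time on $G(n,1/2)$. Expected time $O(n/p)$, which is optimal above the Hamiltonicity threshold, was obtained by Gurevich and Shelah [7] for constant $p$, by Thomason [11] for $p\ge12n^{-1/3}$, and by Alon and Krivelevich [1] for $p\ge70n^{-1/2}$. Anastos [2] reached $p\ge5000/n$. We reprove his theorem.

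**Theorem 1.** *There is a deterministic algorithm that, given any graph $G$, outputs a Hamilton cycle or correctly reports that there is none. It is not given $p$. If $G\sim G(n,p)$ with $p\ge5000/n$, its expected running time is $O(n/p)$. Moreover, its running time is the sum of a term that is always $O(n^4)$ and a term of expectation $O(n)$.*

The last sentence is the decomposition theorem of [2], with $n^4$ in place of $n^7$.

**What is new** is the proof. The only earlier proof I know, that of [2], combines two algorithms. The first is the subject of a separate 38-page paper [3]. The second treats three ranges of $p$ separately, and uses strongly regular graphs, the 6-core, matchings and an exhaustive search for non-expanding sets. We need none of these ingredients, and use no result of [2] or [3].

A greedy pass gives a cyclic order with about $1/p$ missing edges, so we can spend $O(n)$ time on each of them. We repair them by Pósa rotations [10], with three new ideas.

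1. **All pivots lie in a fixed set of size $m=\Theta(\sqrt{n/p})$.** The rotations then read only $O(m^2)=O(n/p)$ entries. Yet the failure probability is $e^{-\Omega(pm^2)}$, which pays for an exponential-time fallback. No separate fast algorithm is needed.
2. **The greedy order alternates between two halves $A$ and $B$, and the pivots lie in $B$.** Most endpoints then lie in $A$, where the pairs are still unexamined. This replaces the pseudorandom graph.
3. **The sets on which rotations get stuck are connected in $G^2$.** One count of trees pays for treating them by brute force, at every density.

From [2] we keep the idea of rotating along artificial edges while protecting the stuck sets and covering them by paths. The greedy start, the exact treatment of exceptional vertices and the exponential fallback go back to [1, 5, 7, 11]. The isolated-vertex argument in Section 5 also appears in [3].

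Besides Chernoff bounds and Cayley's formula, we use two standard facts.

- **(F1)** One can find a Hamilton cycle, or determine that there is none, deterministically in time $2^nn^{O(1)}$ and polynomial space [8].
- **(F2)** A sequence of $n$ items can be stored, in $O(n)$ time, in a balanced tree with reversal bits. Finding the successor of an item, or reversing the part after it, then takes $O(\log n)$ time [6]. Balanced trees were already used for rotations in [4].

**Notation.** We assume that $n$ is large, and write $V=[n]$ and $c=np\ge5000$. Logarithms are natural and implied constants are absolute. The set $N[X]$ consists of $X$ and its neighbours in $G$. For a path or cycle $P$, we define $N_P[X]$ in the same way.

## 2. The algorithm

We describe an algorithm $\mathcal A_m$ that has an integer parameter $m\le n/2$ and is allowed to give up. Section 6 explains how to choose $m$. Call $m$ *admissible* if $35\sqrt{n/p}\le m\le500\sqrt{n/p}$. In that case
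$$pm^2\ge1225n,\qquad pm\ge35\sqrt c>2400,\qquad m^2=O(n/p).\tag{1}$$

**Proposition 2.** *$\mathcal A_m$ never gives a wrong answer. If $G\sim G(n,p)$ and $m$ is admissible, it gives up with probability $O(e^{-0.8n})$. Its running time is then $T_1+T_2$, where $T_1=O(n^4)$ always, $\mathbb ET_1=O(n/p)$ and $\mathbb ET_2=O(n)$.*

Fix a partition $V=A\cup B$ with $|B|=\lceil n/2\rceil$, and a set $W\subseteq B$ of size $m$.

A *tour* is a Hamilton cycle of the complete graph on $V$ in which some pairs are declared to be *gaps* and all other pairs are edges of $G$. Hamilton paths may have gaps in the same sense. The algorithm maintains a tour $C$ and a growing set $S\subseteq V$ such that **no gap meets $S$**. All unspecified choices follow fixed rules.

### The greedy tour

Start at a vertex $v_1\in B$. Given $v_i$, scan the unused vertices on the other side of the partition, and let $v_{i+1}$ be the first neighbour of $v_i$ found. If there is none, take any unused vertex on that side and declare $v_iv_{i+1}$ a gap. Finally add the gap $v_nv_1$. The resulting tour $C_0$ has no pair inside $A$.

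### Patching

Call a nonempty set *linked* if it is connected when we join every two of its vertices that are at distance at most 2 in $G$. The *clusters* of $S$ are its maximal linked subsets. Distinct clusters $X,X'$ satisfy $N[X]\cap N[X']=\emptyset$.

A *cover* of $X$ is a union $F$ of vertex-disjoint paths in $G$, formed by edges meeting $X$, in which every vertex of $X$ has degree 2. If $|X|<n/2$, the edges of a Hamilton cycle that meet $X$ form a cover. Such a set with no cover therefore certifies that $G$ is not Hamiltonian.

To *patch $C$ at a cluster $X$*, find a cover $F$ by trying all choices of two neighbours for each vertex of $X$. Remember $F$, so that no cluster is solved twice. If there is no cover, answer "not Hamiltonian". Otherwise delete from $C$ all pairs meeting $V(F)$, insert $F$, and join the resulting paths into a tour by gaps.

Since $|V(F)|\le3|X|$, a patch deletes, and hence inserts, at most $6|X|$ pairs. Afterwards no gap meets $X$. If a vertex $u$ of another cluster met no gap before, it still meets none, because its two tour pairs lie in $N[u]$, which is disjoint from $V(F)$.

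### Searching

A *search* starts from a Hamilton path $P$ with a fixed end $x$ and a free end $y$, where $x,y\notin S$ and no gap meets $S$. It looks for a free end with a prescribed property. It grows a set $R$ of ends, with a Hamilton path $P_v$ from $x$ to $v$ for each $v\in R$. Initially $R=\{y\}$ and $P_y=P$.

As long as some $v\in R$ has a $G$-neighbour
$$w\in W\setminus N_P[R\cup S],$$
the search *rotates with pivot $w$*. That is, it takes the successor $w'$ of $w$ on $P_v$, sets $P_{w'}=P_v+vw-ww'$, and adds $w'$ to $R$. This reverses the part of $P_v$ after $w$.

The search stops as soon as it deletes a gap or reaches an end (possibly $y$) with the prescribed property. If it runs out of rotations first, it is *stuck*.

**Lemma 3.** *The rotations of a search have distinct pivots, delete distinct pairs of $P$, and produce distinct new ends outside $S$. If the search is stuck, then $R$ is linked and*
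$$N[R]\cap W\subseteq N_P[R]\cup N[S].\tag{2}$$

*Proof.* We show by induction that each vertex outside $N_P[R]$ has the same neighbours on every $P_v$ as on $P$. If this holds before a rotation, then $ww'$ is a pair of $P$, so $w'\notin R\cup S$. The rotation changes only the neighbours of $v,w,w'$, and all three then lie in $N_P[R]$. This completes the induction. It also shows that neither $w$ nor $w'$ is a pivot later, which gives the first assertion.

In a stuck search no gap was deleted, so each $vww'$ is a path in $G$. Hence $R$ is linked. Also, every neighbour of $R$ in $W$ lies in $N_P[R\cup S]$. Since no gap meets $S$, we have $N_P[S]\subseteq N[S]$, and (2) follows. ∎

### A step

The algorithm marks some vertices. A vertex is *fresh* if it is unmarked and lies in $A\setminus S$.

Take the path obtained from $C$ by deleting a gap, fix one of its ends, and search for a fresh end $z$. If one is found, mark $z$ and run a second search, from $P_z$ with $z$ fixed, for an end adjacent to $z$ in $G$. The last search performed determines the outcome.

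- **Progress.** If it found an end adjacent to $z$, close its current path with that edge. If it deleted a gap, close its current path with a new gap. The result is the new tour $C$, and it has one gap fewer.
- **Growth.** If it is stuck with $|R|<0.3m$, add $R$ to $S$. Give up if now $|S|>m/500$. Otherwise patch $C$ at the cluster containing $R$.
- **No change.** If it is stuck with $|R|\ge0.3m$, keep $C$ and $S$.

### Algorithm $\mathcal A_m$

1. Scan each row of the matrix up to its first 1. If some vertex is isolated, answer "not Hamiltonian".
2. Build $C_0$ and set $S=\emptyset$.
3. Run a *round*: erase all marks, set $C=C_0$, and patch $C$ at each cluster of $S$. Then perform $\lfloor m/8\rfloor$ steps, stopping and outputting $C$ as soon as it has no gap.
4. If $S$ grew during this round, return to line 3. Otherwise give up.

By Lemma 3 and the properties of patching, no gap meets $S$ at the start of any step. Every answer is correct, and there are at most $n$ rounds.

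In Sections 3–5, $G\sim G(n,p)$ and $m$ is admissible.

## 3. The set $S$ stays small

Call $X\subseteq V$ *poor* if $|N[X]\cap W|\le3|X|$.

**Every cluster of $S$ is poor at all times.** Indeed, when $R$ is added to $S$, it merges with exactly those clusters $X_i$ for which $N[X_i]$ meets $N[R]$. By (2), the new cluster $X$ satisfies
$$N[X]\cap W\subseteq N_P[R]\cup\bigcup_i\bigl(N[X_i]\cap W\bigr).$$
By induction, the right side has at most $3|R|+3\sum_i|X_i|=3|X|$ elements.

It follows that $S$ itself is poor. Note also that always $|S|\le m/500+0.3m\le0.31m$.

**Lemma 4.**

(a) *The probability that some poor set has size in $[m/500,\,0.31m]$ is at most $e^{-n}$.*

(b) *The probability that some poor set has size in $[n/c^2,\,m/500]$ is at most $ne^{-n^{1/4}}$.*

(c) *For $1\le k\le m/500$, with the sum taken over poor linked sets of size $k$,*
$$\mathbb E\sum_X\prod_{v\in X}\bigl(1+\deg(v)^2\bigr)\le ne^{-20k}.$$

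*Proof.* A poor set $X$ of size $s\le0.31m$ has no edge to some set $Y\subseteq W\setminus X$ of size $m-3s$. For fixed $X$ and $Y$, this has probability at most $e^{-ps(m-3s)}$.

(a) In this range $ps(m-3s)\ge0.002\cdot0.994\,pm^2\ge2.4n$. There are at most $3^n$ pairs $(X,Y)$.

(b) For each $s$ in this range, the probability is at most
$$\binom ns\binom m{3s}e^{-0.99pms}\le\Bigl((ec^2)^4e^{-34\sqrt c}\Bigr)^s\le e^{-s\sqrt c}.$$
Since $s\ge\max(1,n/c^2)\ge(n/c^2)^{1/4}$, we have $s\sqrt c\ge n^{1/4}$. Sum over $s$.

(c) A linked $k$-set becomes connected in $G$ after adding at most $k-1$ vertices. So if $X$ is also poor, then $X\cup(N[X]\cap W)$ lies in a tree $\tau\subseteq G$ on $j\le5k$ vertices. No edge joins $X$ to $W\setminus V(\tau)$, a set of size at least $0.99m$.

For each $j$ there are at most $\binom njj^{j-2}2^j\le(2en)^j/j^2$ choices of $(\tau,X)$. For a fixed choice, the tree is present and those edges are absent with probability at most $p^{j-1}e^{-34k\sqrt c}$.

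Condition on this event. Then $\sum_{v\in X}\deg(v)\le10k+2D$, where $D$ counts the edges outside $\tau$ that meet $X$ and is dominated by $\mathrm{Bin}(kn,p)$. Since $1+y^2\le e^y$ for $y\ge0$, we have $1+\deg(v)^2\le c^2e^{\deg(v)/c}$. The conditional expectation of the product is therefore at most
$$c^{2k}\exp\bigl(10k/c+kc(e^{2/c}-1)\bigr)\le(e^3c^2)^k.$$
Finally, $\sum_{j\le5k}(2en)^jp^{j-1}/j^2\le n(2ec)^{5k}$. So the expectation in (c) is at most
$$n\Bigl((2ec)^5e^3c^2e^{-34\sqrt c}\Bigr)^k\le ne^{-20k}.\qquad∎$$

## 4. The algorithm rarely gives up

Let $g$ be the number of gaps of $C_0$. When $j$ vertices remain unused, the greedy procedure has $\lceil j/2\rceil$ candidate pairs, none of which it has examined before. So it takes expected time $O(n/p)$, and $g-1$ is a sum of independent indicators with means at most $e^{-pj/2}$, for $j=1,\dots,n-1$.

These means sum to at most $2/p$, and the product of any $k$ of them is at most $e^{-pk^2/4}$. Hence
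$$\mathbb Ee^g\le e^{5/p},\qquad \Pr(g\ge m/14+1)\le2^ne^{-pm^2/784}\le e^{-0.8n}.\tag{3}$$

A round is determined by $G$ and the initial set $S$. Fix any initial set of size at most $m/500$, and regard that round, including the construction of $C_0$, as a procedure run on its own.

**Fresh pairs are unexamined.** Inside $A$, the round examines only pairs that meet $S$ or a marked vertex. So at the moment $z$ is marked, all pairs from $z$ to the remaining fresh vertices are unexamined.

Let $K_t$ be the number of fresh ends tested for adjacency to $z$ in step $t$, with $K_t=0$ if there is no second search. Each such test succeeds with conditional probability $p$, and a success ends the search. Call step $t$ *long* if $K_t\ge0.075m$. Conditionally on the history before step $t$,
$$\mathbb EK_t\le1/p,\qquad\Pr(\text{step $t$ is long})\le(1-p)^{0.075m-1}\le e^{-pm/14}.\tag{4}$$

**Most ends are fresh.** Let $\sigma$ be the sum of $|X|$ over all patches made in the round, and put
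$$h=g+12\sigma+3.$$

**Lemma 5.** *In each search of step $t$, at most $h+t$ vertices of $R$ are not fresh. If $h\le m/10$, then all but at most $h$ steps of the round are long.*

*Proof.* Patches insert at most $6\sigma$ pairs, so at most $g+6\sigma$ steps make progress. The tour $C_0$ has no pair inside $A$, a rotation inserts none, and closing a path inserts at most one. So the initial path $P$ of any search has $a\le g+12\sigma$ pairs inside $A$.

Suppose $P$ has $b$ pairs inside $B$. Comparing its degree sums over $B$ and $A$ gives
$$2(b-a)\le2|B|-(2|A|-2)\le4.$$
Pivots lie in $B$, so by Lemma 3 each new end in $B$ uses up its own pair of $P$ inside $B$. Thus $|R\cap B|\le1+b\le h$. Also $R\cap S=\emptyset$, and at most $t$ vertices are marked. This proves the first assertion.

There are at most $\sigma+1$ growth steps, allowing for one that halts the algorithm. So at most $h$ steps are progress or growth steps. Every other step has a stuck search with $|R|\ge0.3m$. If $h\le m/10$, this $R$ contains at least $0.3m-m/10-m/8=0.075m$ fresh vertices. The first search stops at a fresh end, so this is the second search, and the step is long. ∎

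The algorithm can give up in two ways. By Lemma 4(a), $|S|$ exceeds $m/500$ with probability at most $e^{-n}$.

The other way is to complete a round in which $S$ does not grow. In that round $\sigma=|S|\le m/500$. Outside the event in (3), we get $h\le m/14+0.024m+4\le0.096m$. By Lemma 5, at least $\lfloor m/8\rfloor-h\ge m/40$ steps are long. Take a union bound over the initial set $S$ and the set of long steps. By (4) and (1), the probability is at most
$$2^n\,2^{m/8}\,e^{-pm^2/560}\le2^{17n/16}e^{-2.18n}\le e^{-n}.$$
So $\mathcal A_m$ gives up with probability $O(e^{-0.8n})$.

## 5. Running time

Let $T_2$ be the time spent trying candidate covers. A cluster $X$ of size $k$ costs $O\bigl(k^2\prod_{v\in X}(1+\deg(v)^2)\bigr)$ and is solved at most once. By Lemma 4(c),
$$\mathbb ET_2=O\Bigl(n\sum_kk^2e^{-20k}\Bigr)=O(n).$$
Let $T_1$ be all remaining time. Lines 1 and 2 contribute $O(n/p)$ to its expectation.

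### Implementation

When a vertex enters $S$, read its row and store its neighbours. Label each vertex of $N[S]$ by the cluster $X$ for which it lies in $N[X]$. Updating these labels costs $O(n)$ per new vertex of $S$. A patch costs $O(n)$ once its cover is known.

The first time a vertex is an end in a search, read and store its list of neighbours in $W$, at cost $O(m)$.

Run each search depth first on a single path stored as in (F2), undoing rotations when backtracking. Keep $N_P[R\cup S]$ in an array. This set only grows, so one pass through the list of each $v\in R$ suffices. Given the lists, a search therefore costs
$$O\Bigl(n+\sum_{v\in R}|N[v]\cap W|+|R|\log n\Bigr).\tag{5}$$

In particular, each step and the start of each round cost $O(n^2)$. Hence $T_1=O(n^4)$ always, and events of probability $O(n^{-10})$ can be ignored when bounding $\mathbb ET_1$.

### The case $c\le\frac14\log n$

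Repeatedly take a vertex not yet seen on an edge, and expose its row up to the first 1. Each such vertex is isolated with conditional probability at least $(1-p)^n$, and each trial rules out at most two vertices. So
$$\Pr(G\text{ has no isolated vertex})\le\bigl(1-(1-p)^n\bigr)^{n/2}.\tag{6}$$
Here $(1-p)^n\ge e^{-2c}\ge n^{-1/2}$. The algorithm therefore passes line 1 with probability at most $e^{-\sqrt n/2}$, and $\mathbb ET_1=O(n/p)$.

### The case $c>\frac14\log n$

Let $\mathcal E$ be the event that

- no poor set has size in $[n/c^2,\,0.31m]$;
- no poor linked set has size in $[\log n,\,m/500]$;
- every set of at most $m+1$ vertices is joined to $W$ by at most $6pm^2$ edges.

For a fixed set, the last count is binomial with mean at most $2pm^2$, so it exceeds $6pm^2$ with probability at most $e^{-2pm^2}$. A union bound and Lemma 4 give $\Pr(\mathcal E)=1-O(n^{-10})$.

**The first round is short.** Let $L\le m/8$ be its number of steps, and let $\sigma$, $h$ and $K_t$ refer to this round. On $\mathcal E$ it makes at most $|S|<n/c^2$ patches, each at a cluster of size less than $\log n<4c$. So $\sigma\le4/p$ and $h\le g+51/p$.

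Let $j$ be an integer with $250/p\le j\le m/8$. If $\mathcal E$ holds and $g\le j/4$, then $h\le j/2\le m/10$. If also $L\ge j$, then by Lemma 5 at least half of the first $j$ steps are long. By (3) and (4),
$$\Pr(\mathcal E\text{ and }L\ge j)\le e^{5/p-j/4}+2^je^{-pmj/28}\le2e^{-j/5}.$$
By (1) we may take $j=\lfloor m/8\rfloor\ge\sqrt n$. So a second round has probability $O(n^{-10})$ and can be ignored. The same tail bound, together with (3) and (4), gives
$$\mathbb EL^2=O(p^{-2}),\qquad\mathbb E[h^2\mathbf 1_{\mathcal E}]=O(p^{-2}),\qquad\mathbb E\sum_{t\le L}K_t\le\frac{\mathbb EL}{p}=O(p^{-2}).\tag{7}$$

**Few lists are read.** Let $Z$ consist of $N_{C_0}[W]$, the ends of the gaps of $C_0$, and the ends of all pairs inserted by patches. Then $|Z|\le3m+2h$.

By induction, every end in a search lies in $Z$, and every pair inserted during the round lies inside $Z$. Indeed, a step starts from the two ends of a gap. A rotation inserts a pair joining an end to $W$. Its new end is joined to $W$ either in $C_0$ or by a previously inserted pair. Closing a path inserts a pair joining two ends.

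So reading the lists costs $O(m|Z|)=O(m^2+hn)$.

**The total.** On $\mathcal E$, reading the rows of $S$ and updating the labels costs $O(n|S|)=O(n/p)$. Pivots are distinct, so every search has $|R|\le m+1$. On $\mathcal E$ the sum in (5) is therefore $O(m+pm^2)=O(n)$. By Lemma 5, each search of step $t$ has $|R|\le h+t+K_t+1$. Hence on $\mathcal E$ the first round costs
$$O\Bigl(\frac np+m^2+(h+L)n+\Bigl(L(h+L)+\sum_{t\le L}K_t\Bigr)\log n\Bigr).$$
By (1) and (7), this contributes $O(n/p+p^{-2}\log n)$ to $\mathbb ET_1$. That is $O(n/p)$, since $\log n<4np$. Proposition 2 is proved. ∎

## 6. Proof of Theorem 1

It remains to choose $m$ without knowing $p$. Read the pairs in a fixed order until $n$ edges have been found or no pair remains, and let $Q$ be the number of pairs read. Then $\mathbb EQ\le n/p$, and Chernoff bounds give
$$\Pr\bigl(Q<n/(8p)\bigr)\le(e/8)^n\le e^{-n},\qquad\Pr(Q>5n/p)\le e^{-n}.$$

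Let $m$ be the smallest number of the form $\lfloor n/2^i\rfloor$, $i\ge1$, that is at least $100\sqrt Q$. If there is none, let $m=\lfloor n/2\rfloor$. Then
$$\min\bigl(100\sqrt Q,\lfloor n/2\rfloor\bigr)\le m\le200\sqrt Q+1.$$
Since $p\ge5000/n$, we have $35\sqrt{n/p}\le0.495n\le\lfloor n/2\rfloor$. So $m$ is admissible with probability at least $1-2e^{-n}$.

Run $\mathcal A_m$ and the exact algorithm (F1) side by side, alternating their instructions, and return the first answer. This answer is always correct.

At most four numbers of the form $\lfloor n/2^i\rfloor$ are admissible. We apply Proposition 2 to each of these fixed values and add the bounds, so the dependence of $m$ on $G$ does no harm. If $m$ is admissible and $\mathcal A_m$ answers, the time is $O(Q+T_1+T_2)$. The remaining event has probability $O(e^{-0.8n})$, so it contributes $2^nn^{O(1)}e^{-0.8n}=o(1)$ to the expected time. Both time bounds in Theorem 1 follow. ∎

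**Remark (smaller $p$).** If $p<5000/n$, then by (6) the algorithm finds an isolated vertex within $O(n^2)$ time, except with probability $e^{-\Omega(n)}$. So for some absolute $\varepsilon>0$, its running time $T$ satisfies $\mathbb ET^\varepsilon=O(n^2)$ for every $p$. This recovers the corollary of [2] that the problem lies in AvgP for all $p$.

If (F1) is replaced by a deterministic $2^{o(n)}$-time algorithm, as announced in the recent preprint [9], the same observation gives expected time $O(n/p)$ for every $p>0$. Theorem 1 does not depend on [9].
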